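\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\DP}{\textnormal{\textsc{DavisPutnam}}}
\newcommand{\Chk}{\textnormal{\textsc{Check}}}
\newcommand{\Alg}{\textit{Alg}}
\newcommand{\A}{\mathcal{A}}

\title{Interactive Certification of Davis-Putnam Resolution:\\ A Short Proof over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czerner, Esparza, Krasotin and Krauss have shown that UNSAT has an interactive protocol whose verifier runs in polynomial time and whose prover is slower than the Davis-Putnam resolution procedure by only a polynomial factor in the length of the formula. Their proof designs a non-standard arithmetisation, verifies that it is compatible with each step of the procedure, and searches for a suitable prime field.

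We give a proof that needs none of these three parts. First, if every literal has its own indeterminate, then a CNF formula already is a polynomial, and the steps of the procedure are sums and products of coefficients. Second, the verifier can afford exact integer arithmetic unless the procedure generates more clauses than there are truth assignments, and in that case the prover can afford brute force. The resulting prover is deterministic. The only external result used is the Schwartz-Zippel lemma.
\end{abstract}

\section{Introduction}

A client who hands a formula to an untrusted SAT solver needs a way of checking the answer. A satisfying assignment is easy to check, but a refutation can be exponentially longer than the formula. Interactive proofs remove this obstacle in principle: by questioning a Prover, a randomised Verifier can check unsatisfiability in time polynomial in the length of the formula~\cite{LFKN92,Shamir92}. The textbook Prover, however, sums over all truth assignments, even for formulas that a solver refutes at once.

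Couillard, Czerner, Esparza and Majumdar~\cite{CCEM23} therefore asked for Provers that keep pace with a given solver, and constructed one for a BDD-based algorithm. Czerner, Esparza, Krasotin and Krauss~\cite{CEKK26}, extending~\cite{CEK24}, call a protocol \emph{competitive} with an algorithm if, on every input, Prover is slower than the algorithm by at most a polynomial factor in the input length. Their main result is a protocol competitive with the Davis-Putnam resolution procedure~\cite{DP60}. Later work treats more general refutations in other models, using two provers~\cite{CKPE26} or computational soundness~\cite{STARK26}. For the result itself, we know of no proof other than that of~\cite{CEK24,CEKK26}.

That proof uses a standard round-by-round protocol and overcomes two difficulties. The first is that the usual encoding of the literals $x$ and $\neg x$, as $1-x$ and $x$, loses information needed to simulate resolution. The authors replace it with $1-x$ and $x^3$, find operations on univariate polynomials that simulate the steps of the procedure, and verify them. The second is that the numbers involved may be doubly exponential. The authors bound these numbers, work modulo a prime, and use the prime number theorem to show that Prover can find, by random sampling, a prime that does not divide the final value.

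In this paper we keep the round structure and avoid both difficulties.
\begin{itemize}
\item \emph{No encoding has to be found.} We take $x$ and $\bar x$ to be unrelated indeterminates, a clause to be the product of its literals, and a formula to be the sum of its clauses. Resolution on $x$ then reads $c+ax+b\bar x\mapsto c+ab$. This is the definition of the step, so no simulation remains to be proved.
\item \emph{No prime has to be found.} The large numbers count clauses, and the procedure spends time on every one of these clauses. So on a formula with $n$ variables, either the numbers are short enough for Verifier, or the procedure takes more than $2^n$ steps and the textbook Prover is competitive.
\end{itemize}
The price is that the protocol has a second branch. That branch is described in a few lines and is checked by the same lemma as the first.

Our tools are known. The round structure is due to Lund, Fortnow, Karloff and Nisan~\cite{LFKN92}, Shamir~\cite{Shamir92} and Shen~\cite{Shen92}. Lemma~\ref{lem:chain} is the usual analysis of it; similar abstract forms appear in~\cite{TV07} and~\cite{CEKK26}. The second branch is the sum-check protocol of~\cite{LFKN92}, with the arithmetisation of~\cite{Shamir92}. Separate indeterminates for negated literals come from polynomial calculus with resolution~\cite{ABRW02}, and Chatalic and Simon~\cite{CS00} implement variable elimination as a product of clause sets. Our contribution is to see that this representation, together with the case distinction above, suffices for the theorem.

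Sections~\ref{sec:prelims} and~\ref{sec:ips} fix notation and definitions. Section~\ref{sec:dp} writes the Davis-Putnam procedure in terms of polynomials, and Section~\ref{sec:chain} gives the generic protocol. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:general}, which the main theorem does not need, recovers the general criterion of~\cite{CEKK26} for competitive protocols. Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Formulas.} The literals \emph{over} a variable $x$ are $x$ and its negation $\bar x$. As in~\cite{CEKK26}, a clause is a multiset of literals, a formula is a multiset of clauses, and no clause of the input formula has two literals over the same variable. Throughout, $\varphi$ is the input formula, $x_1,\dots,x_n$ are its variables, and $s\ge2$ is its length. So $n$, the number of clauses of $\varphi$ and their lengths are all at most $s$.

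\paragraph{Formulas as polynomials.} We regard the $2n$ literals as independent indeterminates. A multiset of literals is then a monomial, and a multiset of monomials is a polynomial with coefficients in $\N$. We identify formulas with these polynomials. For instance, $(x\vee\bar y\vee\bar y)\wedge z\wedge z$ is $x\bar y^2+2z$, and the empty clause is the monomial $1$.

\paragraph{Points and restrictions.} A \emph{point} $\sigma$ gives a value to every indeterminate, and $p(\sigma)$ is the value of the polynomial $p$ there. For a set $Y$ of indeterminates, $p|_{\sigma,Y}$ is the polynomial in $Y$ obtained by substituting the values of $\sigma$ for all indeterminates outside $Y$. A point is \emph{Boolean} if it gives every pair $(x,\bar x)$ the value $(0,1)$ or $(1,0)$. Degree means total degree.

\begin{lem}[Schwartz-Zippel~\cite{Schwartz80,Zippel79}]\label{lem:sz}
Let $g\ne h$ be polynomials of degree at most $d$ over an integral domain $K$, and let $S\subseteq K$ be finite and nonempty. If the values of the indeterminates are drawn independently and uniformly from $S$, then $g$ and $h$ agree with probability at most $d/|S|$.
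\end{lem}

\section{Interactive Proof Systems}\label{sec:ips}

We use the requirements of~\cite{CEKK26}. An \emph{interactive protocol for UNSAT} consists of a randomised Verifier and an honest Prover, who both know $\varphi$ and exchange messages. Verifier must run in time $\poly(s)$, and two conditions must hold.
\begin{enumerate}
\item (\emph{Completeness}) If $\varphi$ is unsatisfiable, the honest Prover makes Verifier accept with probability $1$.
\item (\emph{Soundness}) If $\varphi$ is satisfiable, no Prover makes Verifier accept with probability greater than $2^{-s}$.
\end{enumerate}
The protocol is \emph{competitive} with an algorithm if, on every input, the honest Prover takes expected time $O(T\poly(s))$, where $T$ is the running time of the algorithm on that input.

\section{The Davis-Putnam Resolution Procedure}\label{sec:dp}

We recall the procedure of~\cite[Section~4]{CEKK26}. It has two kinds of steps. To describe them, fix a variable $x$ and write a formula as $p=\sum_{u,v}a_{uv}\,x^u\bar x^v$, where the $a_{uv}$ are polynomials in the other literals.

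\emph{Resolution} on $x$ applies when every clause has at most one literal over $x$. It keeps the clauses with no such literal, which form $a_{00}$. It replaces the others by the resolvents $DE$ of all pairs of clauses $xD$ and $\bar xE$. That is,
\begin{equation}\label{eq:R}
R_x(p)=a_{00}+a_{10}\,a_{01}.
\end{equation}
\emph{Cleanup} of $x$ applies when every clause has at most two literals over $x$. It deletes the clauses containing both $x$ and $\bar x$, and shortens $x^2$ to $x$ and $\bar x^2$ to $\bar x$. That is,
\begin{equation}\label{eq:C}
C_x(p)=a_{00}+(a_{10}+a_{20})\,x+(a_{01}+a_{02})\,\bar x.
\end{equation}

\begin{defi}
For $i=1,\dots,n$, the algorithm \DP\ applies $R_{x_i}$ and then $C_{x_{i+1}},\dots,C_{x_n}$. It answers ``unsatisfiable'' if and only if the last formula contains the empty clause. Duplicate clauses are never removed.
\end{defi}

Every step is applicable. If no clause has two literals over one variable, then a resolvent has at most two over each variable, and the cleanups restore the former condition. We denote the successive formulas by $\varphi=\varphi_0,\varphi_1,\dots,\varphi_k$, where $k=n(n+1)/2$. The last one has no variables, so it is a natural number: the number of empty clauses.

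\begin{exa}\label{ex:run}
On $\varphi_0=xy+x\bar y+\bar xy+\bar x\bar y$, the steps $R_x$, $C_y$, $R_y$ produce
\[
\varphi_1=(y+\bar y)^2=y^2+2y\bar y+\bar y^2,\qquad \varphi_2=y+\bar y,\qquad \varphi_3=1.
\]
\end{exa}

The correctness of the procedure is classical~\cite{DP60}. In this notation its proof is short.

\begin{lem}\label{lem:dp}
$\varphi$ is satisfiable if and only if $\varphi_k=0$.
\end{lem}
\begin{proof}
Read a Boolean point as the assignment that makes the literals of value $0$ true. The value of a formula is then its number of false clauses, so a formula is satisfiable if and only if it vanishes at some Boolean point. At Boolean points we have $x^2=x$, $\bar x^2=\bar x$ and $x\bar x=0$, so $C_x$ changes no value there. For $R_x$, fix Boolean values for the other pairs of literals, which turns $a_{00},a_{10},a_{01}$ into numbers $c,a,b\in\N$. The two choices for $(x,\bar x)$ give the values $c+a$ and $c+b$, and one of these is zero if and only if $c+ab=0$. So both steps preserve satisfiability and unsatisfiability.
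\end{proof}

\section{Checking Chains of Polynomials}\label{sec:chain}

Verifier cannot read the formulas $\varphi_i$, but it can read their restrictions to a few indeterminates. This is enough whenever each polynomial can be evaluated from such a restriction of its predecessor.

\begin{defi}\label{def:chain}
A \emph{chain} of length $\ell$ and degree $d$ over an integral domain $K$ consists of polynomials $p_0,\dots,p_\ell$ over $K$ and, for $1\le i\le\ell$, a set $Y_i$ of indeterminates and a partial map $O_i\colon K[Y_i]\to K[Y_i]$. For every such $i$ and every point $\sigma$, the restriction $h=p_{i-1}|_{\sigma,Y_i}$ must have degree at most $d$ and satisfy
\begin{equation}\label{eq:chain}
O_i(h)(\sigma)=p_i(\sigma).
\end{equation}
\end{defi}

The protocol \Chk\ of Table~\ref{tab:check} tests a claim $p_\ell(\sigma)=w$, using a finite set $S\subseteq K$ of random values. Its round $i$ turns a claim $p_i(\sigma)=w$ into a claim $p_{i-1}(\sigma)=w$, with new $\sigma$ and $w$.

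\begin{table}[ht]
\caption{The protocol \Chk.}\label{tab:check}
\medskip\centering
\fbox{\begin{minipage}{0.93\textwidth}
For $i=\ell,\dots,1$:
\begin{enumerate}
\item Prover sends some $g\in K[Y_i]$. The honest Prover sends $p_{i-1}|_{\sigma,Y_i}$.
\item Verifier rejects unless $g$ has degree at most $d$ and $O_i(g)(\sigma)=w$.
\item Verifier replaces the values of $\sigma$ on $Y_i$ by independent uniform elements of $S$, announces them, and sets $w:=g(\sigma)$.
\end{enumerate}
At the end, Verifier accepts if and only if $p_0(\sigma)=w$.
\end{minipage}}
\end{table}

\begin{lem}\label{lem:chain}
If the initial claim is true and Prover is honest, \Chk\ always accepts. If the initial claim is false, then for every Prover \Chk\ accepts with probability at most $\ell d/|S|$.
\end{lem}
\begin{proof}
Consider round $i$, and let $h=p_{i-1}|_{\sigma,Y_i}$. Since $\sigma$ changes only on $Y_i$, the new claim is true exactly when $g$ and $h$ agree at the new values. If the old claim is true and $g=h$, then step~2 passes by~\eqref{eq:chain}, and the new claim is true. If the old claim is false and step~2 passes, then $g\ne h$ by~\eqref{eq:chain}, so the new claim is true with probability at most $d/|S|$ by Lemma~\ref{lem:sz}. The final test accepts exactly the true claims. Induction gives the first statement, and a union bound over the rounds gives the second.
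\end{proof}

\section{An Interactive Protocol Competitive with Davis-Putnam}\label{sec:main}

We now prove the main result of~\cite{CEKK26}.

\begin{thm}\label{thm:main}
UNSAT has an interactive protocol that is competitive with \DP. Its honest Prover is deterministic.
\end{thm}

\subsection{The protocol}

We use two chains over $\Z$. In both, every step acts on one variable $x$, and its set $Y_i$ is $\{x,\bar x\}$.

The \emph{resolution chain} is $\varphi_0,\dots,\varphi_k$. Its maps are the steps of \DP, where we take~\eqref{eq:R} and~\eqref{eq:C} as definitions for arbitrary polynomials. Its degree is $2$.

The \emph{summation chain} starts with the product, over the clauses $D$ of $\varphi$, of the sum of the literals of $D$. It continues with $p_i=\Sigma_{x_i}(p_{i-1})$ for $i=1,\dots,n$, where
\[
p_0=\prod_{D\in\varphi}\ \sum_{l\in D}l,\qquad\qquad
\Sigma_x(p)=p|_{x=1,\,\bar x=0}+p|_{x=0,\,\bar x=1}.
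\]
Its maps are the $\Sigma_{x_i}$, and its degree is at most $s$. The constant $p_n$ is the sum of $p_0$ over all Boolean points. If we read $1$ as true, each summand is nonnegative, and is positive exactly when every clause has a true literal. So $p_n=0$ if and only if $\varphi$ is unsatisfiable.

Both sequences satisfy~\eqref{eq:chain} for the same reason. The maps $R_x$, $C_x$ and $\Sigma_x$ only add and multiply the coefficients $a_{uv}$, and substituting integers for the other literals respects sums and products.

The protocol is given in Table~\ref{tab:main}. It uses the parameters
\[
d=s,\qquad L=8^s,\qquad S=\{1,\dots,L\},\qquad B=2^s(sL)^{2s},
\]
and \Chk\ starts at the point $\sigma$ with all values $1$. Note that $B$ has $O(s^2)$ bits. If the solver chooses the variable order itself, Prover first announces it; the proof works for every order.

\begin{table}[ht]
\caption{The protocol for UNSAT.}\label{tab:main}
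\medskip\centering
\fbox{\begin{minipage}{0.93\textwidth}
The honest Prover runs \DP, records $\varphi_0,\dots,\varphi_k$, and gives up if $\varphi_k=0$. Let $m$ be the largest number of clauses, duplicates included, in any $\varphi_i$. Prover announces one of two branches. The honest Prover takes (a) if $m\le2^n$, and (b) otherwise.
\begin{enumerate}
\item[(a)] Prover sends an integer $w$, honestly $\varphi_k$. Verifier rejects if $w=0$. Otherwise they run \Chk\ on the resolution chain, with the claim $\varphi_k(\sigma)=w$.
\item[(b)] They run \Chk\ on the summation chain, with the claim $p_n(\sigma)=0$.
\end{enumerate}
Polynomials are sent as lists of their coefficients up to degree $d$. Verifier rejects as soon as a message is malformed or contains a number outside $\{0,\dots,B\}$.
\end{minipage}}
\end{table}

\begin{exa}
For the formula of Example~\ref{ex:run} we have $m=4=2^n$, so Prover takes branch (a) and sends $w=1$. One possible run is the following.
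\begin{center}
\begin{tabular}{cllll}
\toprule
Round & Message $g$ & Test & New values & New $w$\\
\midrule
3 & $y+\bar y$ & $R_y(g)=1$ & $(y,\bar y)=(2,5)$ & $7$\\
2 & $y^2+2y\bar y+\bar y^2$ & $C_y(g)(\sigma)=2+5=7$ & $(y,\bar y)=(3,1)$ & $16$\\
1 & $4x+4\bar x$ & $R_x(g)=16$ & $(x,\bar x)=(2,7)$ & $36$\\
\bottomrule
\end{tabular}
\end{center}
Verifier then computes $\varphi(\sigma)=6+2+21+7=36$ and accepts.
\end{exa}

\subsection{Correctness and running times}

One estimate bounds both the size of the honest messages and the cost of computing them.

\begin{lem}\label{lem:size}
Every polynomial sent by the honest Prover has coefficients in $\{0,\dots,B\}$ and can be computed in time $O(m\poly(s))$.
\end{lem}
\begin{proof}
Let $x$ be the variable of round $i$. The message is a sum of at most $\min(m,2^n)$ terms, each a product of at most $2s$ factors $\alpha x+\beta\bar x+\gamma$ with $\alpha,\beta,\gamma\in\N$ and $\alpha+\beta+\gamma\le sL$. Indeed:
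\begin{itemize}
\item In branch (a), where $m\le2^n$, there is one term per clause of $\varphi_{i-1}$, with one factor per literal.
\item In branch (b), where $2^n<m$, there is one term per Boolean setting of the literals over $x_1,\dots,x_{i-1}$, with one factor per clause of $\varphi$.
\end{itemize}
The coefficients of a term sum to at most $(sL)^{2s}$, so those of the message are at most $B$. Each term can be multiplied out and added to the total in time $\poly(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Completeness.} If $\varphi$ is unsatisfiable, then $\varphi_k\ne0$ by Lemma~\ref{lem:dp}, and $p_n=0$. So the honest Prover starts from a true claim in either branch. No number it sends exceeds $B$, by Lemma~\ref{lem:size} and because $\varphi_k\le m\le2^n$ in branch (a). By Lemma~\ref{lem:chain}, Verifier accepts.

\smallskip\noindent\emph{Soundness.} If $\varphi$ is satisfiable, then $\varphi_k=0$ and $p_n>0$. Whichever branch Prover picks, Verifier rejects at once or \Chk\ starts from a false claim. Both chains have length at most $s^2$, so by Lemma~\ref{lem:chain} Verifier accepts with probability at most $s^3/8^s\le2^{-s}$.

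\smallskip\noindent\emph{Running time of Verifier.} In each of at most $s^2$ rounds, Verifier reads $O(s^2)$ coefficients of $O(s^2)$ bits, applies $R_x$, $C_x$ or $\Sigma_x$, and evaluates two polynomials of degree at most $s$ at values in $S$. At the end it evaluates $\varphi$ as a sum of products, or $p_0$ as a product of sums. All of this takes time $\poly(s)$.

\smallskip\noindent\emph{Running time of Prover.} Let $T$ be the running time of \DP\ on $\varphi$. The procedure reads or writes every copy of every clause, so $m\le T$. Prover spends time $O(T\poly(s))$ to run it and record the formulas. By Lemma~\ref{lem:size}, the same bound holds for each of its at most $s^2$ polynomials.
\end{proof}

\begin{rem}
The arithmetisation of~\cite{CEKK26} arises from our polynomials by the substitution $(x,\bar x)\mapsto(1-x,x^3)$. This sends $1,x,x^2,\bar x,x\bar x,\bar x^2$ to polynomials of the distinct degrees $0,1,2,3,4,6$, so no information is lost. The cube thus packs two indeterminates into one. Since Lemma~\ref{lem:sz} holds equally well for two, the packing can be omitted.
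\end{rem}

\section{Compatible Arithmetisations}\label{sec:general}

In~\cite{CEKK26}, Theorem~\ref{thm:main} is deduced from a general criterion. For completeness, we show that this criterion also follows from Lemma~\ref{lem:chain}. Its hypotheses only allow polynomials to be evaluated modulo primes, so here we keep the choice of a prime from~\cite{CEKK26}. We use two published facts: the interval $[2^b,2^{b+1})$ contains $\Omega(2^b/b)$ primes, by the prime number theorem, and primality is decidable in polynomial time~\cite{AKS04}.

Let $\Alg$ be an algorithm for UNSAT that writes out equisatisfiable formulas $\varphi=\varphi_0,\dots,\varphi_k$, where $\varphi_i=M_i(\varphi_{i-1})$. An \emph{arithmetisation} $\A$ assigns to each formula $\psi$ an integer polynomial in its variables. This polynomial must vanish at a $0/1$ assignment exactly when the assignment satisfies $\psi$. Its value at any point, modulo a prime $q$, must be computable in time $O(|\psi|\operatorname{polylog}q)$.

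The arithmetisation is \emph{compatible} with $\Alg$ if each step $M_i$ has a pivot variable and a partial map $P_i$ on polynomials, computable in polynomial time, such that:
\begin{enumerate}
\item[(i)] $P_i(\A(\psi))=\A(M_i(\psi))$ whenever $M_i(\psi)$ is defined;
\item[(ii)] $P_i$ commutes with substituting integers for the variables other than the pivot;
\item[(iii)] $P_i$ commutes with reduction modulo any prime.
\end{enumerate}
As in the protocol of~\cite{CEKK26}, Verifier knows the pivots and the maps $P_i$.

\begin{thm}[{\cite[Section~5]{CEKK26}}]\label{thm:general}
Let $\A$ be compatible with $\Alg$. Suppose that $k\le\poly(s)$, that every $\A(\varphi_i)$ has degree at most $d\le\poly(s)$ in each variable, and that $\A(\varphi_k)$ is a constant $N$ with $|N|\le2^{2^{O(s)}}$. Then UNSAT has an interactive protocol that is competitive with $\Alg$.
\end{thm}
\begin{proof}
By (i)--(iii), for every prime $q$ the polynomials $\A(\varphi_i)\bmod q$ form a chain of degree $d$ over $\F_q$, in which $Y_i$ consists of the pivot and $O_i=P_i$. Moreover, $N\ne0$ if and only if $\varphi$ is unsatisfiable. A nonzero $N$ has at most $\log_2|N|\le2^{O(s)}$ prime divisors. So we can fix $b=O(s)$, depending only on $s$, such that $2^b>2^s(k+1)d$ and a nonzero $N$ is divisible by at most half of the primes in $[2^b,2^{b+1})$.

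Prover runs $\Alg$ and gives up if $\varphi$ is satisfiable. Otherwise it draws numbers from this interval until it finds a prime $q$ with $w:=N\bmod q\ne0$, which takes $O(b)$ draws in expectation. It sends $q$ and $w$. Verifier tests that $q$ is a prime in the interval and that $w\ne0$ in $\F_q$. They then run \Chk\ with $S=\{0,\dots,2^b-1\}$, on the claim that the last polynomial has value $w$ at an arbitrary fixed point.

Lemma~\ref{lem:chain} gives completeness, and soundness with error at most $kd/2^b\le2^{-s}$. Verifier's work is polynomial in $s$, $k$, $d$ and $b$. Prover interpolates each message from $d+1$ values of some $\A(\varphi_i)$. Each such value, like each trial of a prime, costs $O(T\poly(s))$, because $|\varphi_i|$ is at most the running time $T$ of $\Alg$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:main} uses that \DP, as defined in~\cite{CEKK26}, keeps duplicate clauses. For the variant that deletes them after every step, apply the argument just given to the resolution chain modulo $q$. Cleanup does not increase the number of clauses, and resolution at most squares it, since $c+ab\le(a+b+c)^2$ in $\N$. Hence $N=\varphi_k\le s^{2^n}$. Prover stores $\varphi_i\bmod q$ as a list of distinct monomials with coefficients. All these monomials are clauses that the variant holds after step $i$. So computing the chain for one $q$, or computing one message, costs at most $\poly(s)$ times the running time of the variant, and the protocol is competitive with it.
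\end{rem}

\section{Conclusions}\label{sec:conclusions}

We have given a short proof that the Davis-Putnam resolution procedure can be certified interactively with polynomial overhead. With one indeterminate per literal, the run of the procedure is itself a chain of polynomials that Verifier can check. Falling back on brute force when the run is longer than the truth table removes the number theory.

The gain is in the proof, and we do not claim a faster implementation: our messages contain integers of $O(s^2)$ bits, where those of~\cite{CEKK26} contain residues of $O(s)$ bits. Like the original argument, ours relies on the procedure having only polynomially many steps, each acting on a single variable. It therefore does not settle whether clause learning admits a competitive protocol with a single Prover.

\end{document}
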